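# Optimal Adaptive Compressed Sensing by Pipelined Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper introduces Pipelined Adaptive Sense and Search (PASS), a procedure for finding the support of a $k$-sparse vector of dimension $n$ from noisy linear measurements with limited total energy. For non-zero entries of arbitrary sign, PASS recovers the support exactly at a signal-to-noise ratio (SNR) of $(2+o(1))\log k$, using $O(k+k\log\log n/\log k)$ measurements. The count is $O(k)$ whenever $k$ is at least a fixed positive power of $\log n$. By comparison, the CASS procedure of Malloy and Nowak is guaranteed to succeed for non-negative signals at SNR about $20\log k$ with $2k\log_2(n/k)$ measurements. We also prove that the constant 2 cannot be lowered, and that order $k+k\log\log n/\log^2k$ measurements are necessary at this SNR.

## I. Introduction

A sensing system spends two resources, measurements and energy. Compressed sensing saves measurements by observing linear combinations of a sparse signal. Adaptive sensing saves energy by directing it toward coordinates that still appear to be non-zero.

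The energy needed for support recovery is well understood when measurements are free: the SNR must be about $2\log k$. Procedures known to reach this level examine the coordinates one at a time. Their compressive counterparts take order $k\log n$ measurements and give up a constant factor in SNR.

Must one resource be traded for the other? This paper shows that, apart from extremely sparse signals, it need not be. The optimal SNR is attainable with $O(k)$ measurements, the same order as is needed just to read the non-zero values from known locations. The saving comes from letting a single measurement advance many searches at once.

The results are asymptotic. The implicit constants are large, the sensing vectors have a wide dynamic range, and the signal must be exactly sparse. We make no claim about performance at moderate problem sizes.

### A. Problem Setup and Background

An unknown $\mathbf x\in\mathbb R^n$ has at most $k$ non-zero entries, each of magnitude at least $\mu$. We observe
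$$y_t=\langle \mathbf a_t,\mathbf x\rangle+z_t,\qquad t=1,\dots,m,\qquad \sum_{t=1}^m\|\mathbf a_t\|_2^2\le M. \tag{1}$$
The $z_t$ are independent standard Gaussians, and $\mathbf a_t$ may depend on earlier observations. The task is to identify the support $\mathcal S$ of $\mathbf x$, and $\mathrm{SNR}=\mu^2M/n$.

Malloy and Nowak [1] proved that CASS recovers a non-negative signal with $k$ non-zero entries, with error probability at most $\delta$, when $\mathrm{SNR}\ge20\log(8k/\delta)$. Entries of opposite sign can cancel, and their guarantee of exact recovery then needs order $k^2$ measurements. They asked whether the constant 20 can be reduced, and whether signed signals can be recovered exactly with SNR $O(\log k)$ and $O(k\log n)$ measurements. Castro and Tánczos [3, Sec. 2.1] later left open whether a lower bound of order $k$ on the number of measurements, due to [5], is tight.

**Table I.** Exact support recovery with $k\to\infty$ and $\delta\le1/4$ fixed.

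| | SNR | Measurements |
|---|---|---|
| Sequential tests of single coordinates [3], [10] | $(2+o(1))\log k$ | at least $n$ |
| CASS, non-negative entries [1] | $(20+o(1))\log k$ | $2k\log_2(n/k)$ |
| CASS, signed entries [1] | $O(\log k)$ | $O(k^2+k\log n)$ |
| **PASS, signed entries** | $(2+o(1))\log k$ | $O(k+k\log\log n/\log k)$ |
| **Lower bounds of this paper** | $(2-o(1))\log k$ | $\Omega(k+k\log\log n/\log^2k)$ at SNR $O(\log k)$ |

### B. Main Results and Contributions

Theorem 1 answers both questions of [1] affirmatively. PASS recovers signed signals exactly, with probability at least $1-\delta$, when
$$\mathrm{SNR}\ge(2+o(1))\log(k/\delta).$$
If $k\ge(\log n)^{\epsilon}$ for some fixed $\epsilon>0$, it takes $O(k)$ measurements, which settles the question of [3] in that range.

Theorems 2 and 3 are converses. They show that the SNR is optimal to first order, and that the number of measurements is of optimal order both for $k\ge(\log n)^\epsilon$ and for bounded $k$. In between, it is optimal within a factor $O(\log k)$.

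### C. Prior Work

CASS builds on the bisection procedures of [6] and [7], and removes a triply logarithmic dependence on $n$ from the guarantee of [8]. Castro [2] proved the lower bound $2\log k$ for procedures that control the expected number of misclassified coordinates. Our Theorem 2 adapts his comparison of neighboring supports to the probability of error, which is a less demanding criterion.

Castro and Tánczos [3, Prop. 1] attain the constant 2 with a sequential test on each coordinate, under a constraint on expected energy. They also give procedures for structured supports that take no more measurements than non-adaptive sensing, and remark that these extend to signed entries.

The closest work on the number of measurements concerns a different model, in which the measurements are exact and the signal is approximately sparse. There, Indyk, Price and Woodruff [4] showed that $O(k\log\log(n/k))$ adaptive measurements suffice; see also [11]. A lower bound of $\Omega(k+\log\log n)$ is given in [12], and bounds for a limited number of rounds are given in [13]. Our proof of Theorem 3 follows [12] in limiting how fast information about a location can grow.

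PASS borrows several ideas:

- Reading a location from a ratio of measurements, at a resolution that grows doubly exponentially, comes from [4].
- Repeatedly isolating and removing a fixed fraction of the support is used in [14] and [4].
- Cheaply discarding most of the zero coordinates follows [9] and [10].
- Superposition with successive cancellation is classical in information theory [15].

To our knowledge, the schedule that superposes searches for entries of unknown amplitude is new. It is this schedule that takes the count below $k\log\log n$.

### D. Notation

Vectors are bold, sets are calligraphic, $[n]=\{1,\dots,n\}$, and $\log$ is the natural logarithm. Constants implicit in $O(\cdot)$ are absolute in all proofs. To *measure a set at gain $w$* is to use the sensing vector that equals $w$ on the set and zero elsewhere.

## II. Problem Details

Throughout, $2\le k\le n/2$, and
$$\Lambda=1+\frac{\log\log n}{\log k}.$$
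A procedure knows $n,k,\mu$ and $\delta$, and may be randomized. Its bounds on energy and on the number of measurements must hold whatever the observations are. It is *$\delta$-reliable* if $\mathbb P(\widehat{\mathcal S}\ne\mathcal S)\le\delta$ for every $\mathbf x$ with at most $k$ non-zero entries, all of magnitude at least $\mu$. No upper bound on the magnitudes is assumed. We rescale so that $\mu=1$ and $M=n\cdot\mathrm{SNR}$.

We use the bound $\mathbb P(|z|\ge u)\le e^{-u^2/2}$ for a standard Gaussian $z$. We also use McDiarmid's inequality [16]: if $X$ is a function of $N$ independent variables, and altering any one of them changes $X$ by at most $c$, then
$$\mathbb P(X\ge\mathbb EX+u)\le\exp\left(-2u^2/(Nc^2)\right). \tag{2}$$

## III. Pipelined Adaptive Sense and Search

A search that has narrowed its target to a few coordinates can afford a large gain. Searches at different stages can therefore share a measurement, each occupying its own range of digits of the observation.

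The obstacle is that a high-gain contribution is multiplied by an unknown real amplitude, which obscures all the lower digits. We store the observation until that search has ended, measure the amplitude once, and subtract. The time between successive stages of a search halves at each stage, so this subtraction is always available when it is needed.

### A. The PASS Procedure

**Refining intervals.** Suppose some indices have been placed at distinct integer positions. A *dyadic interval* is a set $[ib,(i+1)b)$, where $i$ is an integer and $b$ is a power of two, possibly less than one. It holds at most $\max\{1,b\}$ indices.

The routine Refine receives disjoint dyadic intervals $\mathcal J_1,\dots,\mathcal J_K$ of common length $b\ge2$, and a parameter $Q\ge128$. Both $K$ and $Q$ are powers of two. Define
$$Q_j=Q^{2^j},\qquad w_j=Q_j^3,\qquad b_0=b,\qquad b_j=b_{j-1}Q_j^{-13}.$$
Let $d$ be the least $j\ge1$ for which $b_j\le1$ or $2^{j-1}=K$. Search $c$ starts from $\mathcal J_c$ and has $d$ stages. Its stage $j$, denoted $(c,j)$, takes place at step
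$$t(c,j)=c+2^{d-1}-2^{d-j}.$$

At stage $j$, the search cuts its current interval into $Q_j^{13}$ equal parts. These are labeled by the vectors $(f^1,\dots,f^{13})$ with entries in $\{0,1/Q_j,\dots,1-1/Q_j\}$. Put $f^0=1$. For $0\le r\le13$, the vector $\mathbf v^r_{c,j}$ equals $w_jf^r/\widehat x_c$ on the indices in the part labeled $f$, and vanishes outside the current interval. Here $\widehat x_c$ is a rough estimate of the amplitude.

**Algorithm 1: Refine**

1. Measure each $\mathcal J_c$ at gain $w_0$ and set $\widehat x_c=y/w_0$. Search $c$ is *active* if $|\widehat x_c|\ge1/2$. An inactive search takes no further part, and returns its leftmost subinterval of length $b_d$.
2. For $t=1,\dots,K+2^{d-1}-1$, do the following in order.
   - For $r=0,\dots,13$, obtain $y_t^r$ using the sensing vector $\sum_{t(c,j)=t}\mathbf v^r_{c,j}$.
   - If $t(c,d)=t$ for some $c$, decode $(c,d)$. Then *close* search $c$: measure with $\mathbf v^0_{c,d}$ alone and set $\widehat\xi_c=y/w_d$.
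   - Decode every $(c,j)$ with $j<d$ and $t(c,j+1)=t+1$.
3. Return the final intervals.

To *decode* $(c,j)$, form
$$\widetilde y^{\,r}=y^r_{t(c,j)}-\sum_{\substack{(c',i):\ i>j\\ t(c',i)=t(c,j)}}w_i\,\widehat\xi_{c'}\,\widehat f^{\,r}_{c',i}. \tag{3}$$
Set $\widehat f^{\,0}_{c,j}=1$. For $r\ge1$, let $\widehat f^{\,r}_{c,j}$ be a label value nearest to $\widetilde y^{\,r}/\widetilde y^{\,0}$, or zero if $\widetilde y^{\,0}=0$. The part with this label becomes the current interval.

**Listing candidates.** Let $T$ be the largest power of two not exceeding $k^{1/4}$. Let $R_0$ be the least power of two that is at least $\max\{128,\log_2\log_2k\}$. Put
$$\rho=R_0^{12},\qquad K_0=1,\qquad R_{s+1}=R_s^{2K_s},\qquad K_s=\min\{T,R_s\}\quad(s\ge1).$$
The next routine applies Refine to batches of growing size $K_s$. Larger batches become safe as the intervals shrink, since two support indices then rarely share an interval.

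**Algorithm 2: Search$(\mathcal U,\kappa,\gamma)$**, for $\mathcal U\subseteq[n]$ and reals $\kappa\ge T$, $\gamma\ge1$

Let $B$ be the power of two in $[8\kappa,16\kappa)$, and let $N$ be the least power of two that is at least $\max\{|\mathcal U|,B\}$. Return the union of the outputs of $\lceil32\gamma\kappa/T\rceil$ independent trials, each run as follows.

1. Place the indices of $\mathcal U$ at distinct uniformly random positions in $\{0,\dots,N-1\}$. Take the first $T$ dyadic intervals of length $N/B$.
2. In epochs $s=0,1,\dots$, while the common length exceeds one, split the $T$ intervals into consecutive batches of $K_s$. Replace each batch by the output of Refine with $Q=R_s$.
3. Output the indices in the final intervals.

**The full procedure.** Set
$$L=\log(k/\delta),\quad\lambda=(\log k)^{2/3},\quad\alpha=1/\log k,\quad\tau=\sqrt{2\log\log k},\quad\theta=\sqrt{2(L+7)},$$
$$h=\lceil\log_2(Le^\lambda)\rceil,\qquad k_*=2^{-h}k,\qquad G=\lceil k_*e^\lambda\rceil,\qquad D=\left\lceil\frac{\log(4k/\delta)}{\lambda-2}\right\rceil.$$
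The first phase finds nearly all of the support with negligible energy. The few remaining entries rarely collide, so the second phase can screen for them almost as efficiently as direct sensing. The third phase removes false candidates. We state the procedure for large $k$; bounded $k$ is treated at the end of Appendix A.

**Algorithm 3: PASS**

1. *Thin.* Set $\mathcal U=[n]$. For $r=0,\dots,h-1$, remove the output of Search$(\mathcal U,2^{-r}k,2)$ from $\mathcal U$. Let $\mathcal L_1=[n]\setminus\mathcal U$.
2. *Screen.* Start with $\mathcal L_2=\emptyset$ and make $D$ independent passes. In each pass:
   - Partition $\mathcal U$ uniformly at random into $G$ groups whose sizes differ by at most one.
   - Measure each group at gain $\sqrt{2\lambda}+\tau$, and retain it if $|y|>\tau$.
   - If at most $3\alpha G$ groups are retained, let $\mathcal V$ be their union and add the output of Search$(\mathcal V,k_*,\lambda)$ to $\mathcal L_2$.
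3. *Verify.* Measure each index of $\mathcal L_1\cup\mathcal L_2$ at gain $\theta+\tau$. Accept it if $|y|\ge\theta$ and reject it if $|y|\le\tau$. If more than $2\alpha n$ indices are undecided, stop and output $\emptyset$. Otherwise measure each undecided index at gain $2\theta$, and accept it if $|y|\ge\theta$. Output the set $\widehat{\mathcal S}$ of accepted indices.

### B. Theoretical Guarantees

The first theorem is the main result. The other two apply to every adaptive procedure.

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $\exp(-k^{1/3})\le\delta\le1/2$, and suppose*
$$\mathrm{SNR}\ge\left(2+\frac{C}{(\log k)^{1/4}}\right)\log\frac k\delta .$$
*Then PASS is $\delta$-reliable, spends energy at most $M$, and takes*
$$m\le Ck\left(1+\frac{\log\log n}{\log k}\right)$$
*measurements.*

*Proof.* See Appendix A.

**Theorem 2.** *For $\delta\le1/2$, every $\delta$-reliable procedure, with any number of measurements, has*
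$$\sqrt{\mathrm{SNR}}\ge\sqrt{2\log\frac{k}{2\delta}}-\sqrt2 .$$

*Proof.* See Appendix B.

**Theorem 3.** *Every $1/4$-reliable procedure has $m\ge k/6$. If also $\mathrm{SNR}\le\exp(\sqrt{\log n})$, then, for an absolute constant $c>0$,*
$$m\ge ck\left(1+\frac{\log\log n}{\log^2k}\right).$$

*Proof.* See Appendix C.

### C. Discussion

As $k\to\infty$, Theorems 1 and 2 place the threshold for exact recovery at $\mathrm{SNR}=(2+o(1))\log(k/\delta)$, uniformly in $n$. Theorem 3 shows that some condition on $k$ is needed for $O(k)$ measurements to suffice at this SNR: they do not suffice when $\log k=o(\sqrt{\log\log n})$.

Like the lower bound of [2], Theorem 2 and the bound $m\ge k/6$ use signals with slightly fewer than $k$ non-zero entries. They are statements about the class in Section II. Theorem 1 covers signals with exactly $k$ non-zero entries as a special case.

Error probabilities below $\exp(-k^{1/3})$ are reached by applying Theorem 1 with $\lceil\log^3(1/\delta)\rceil$ in place of $k$, provided this is at most $n/2$. For non-negative signals, the guarantee of CASS keeps two advantages: its constants are small and explicit, and its measurement count does not depend on $\delta$.

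## IV. Conclusion

For $k\ge(\log n)^\epsilon$, a single adaptive procedure attains both the optimal SNR and the optimal order of measurements, with no assumption on the signs of the entries. For smaller $k$, a factor of at most $O(\log k)$ separates Theorems 1 and 3. We leave open whether pipelining can be made competitive at practical sizes, and whether it extends to the approximately sparse signals of [4].

## Appendix A

We analyze the two routines and then prove Theorem 1.

**Lemma 1.** *Refine is well defined. It takes at most $30K$ measurements and spends energy at most $64Q^{12}Kb$. It returns subintervals of non-random length $b_d\le\max\{1,bQ^{-26K}\}$.*

*Suppose each $\mathcal J_c$ holds at most one support index, and every noise variable in the call has magnitude at most $Q$. Then each of these support indices lies in the interval returned by its search.*

*Proof.* **Schedule.** Each step contains at most one search at each stage. Suppose $t(c',i)=t(c,j)$ with $i>j$. Then $c'<c$, and search $c'$ is closed at step
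$$t(c',d)=t(c,j)+2^{d-i}-1\le t(c,j)+2^{d-j-1}-1=t(c,j+1)-1.$$
Hence every term of (3) is known when $(c,j)$ is decoded.

**Resources.** There are at most $2K$ steps of 14 measurements each, along with $K$ initial and at most $K$ closing measurements. If $b_d>1$, then $2^d=2K$, so $b_d\le bQ_d^{-13}=bQ^{-26K}$.

For $j\le d$ we have $b_{j-1}>1$, and hence $\|\mathbf v^r_{c,j}\|_2^2\le4w_j^2b_{j-1}$. Now $w_1^2b_0=Q^{12}b$, while for $j\ge2$,
$$w_j^2b_{j-1}\le Q_{j-1}^{12}\cdot bQ_{j-1}^{-13}=b/Q_{j-1}.$$
Different searches use disjoint sets of indices, so their energies add. Each spends at most
$$w_0^2b+60\sum_{j=1}^dw_j^2b_{j-1}\le(Q^6+60Q^{12}+60)\,b\le64Q^{12}b.$$

**Correctness.** The error in $\widehat x_c$ is at most $Q^{-2}$. Thus search $c$ is active exactly when $\mathcal J_c$ holds a support index. If the entry there is $x$, then $\xi_c:=x/\widehat x_c\in[1/2,2]$.

We show that $(c,j)$ is decoded correctly, by induction on $c$ and, for fixed $c$, on $j$. Consider the other searches in step $t(c,j)$.

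- A search at a higher stage has $c'<c$, so all its labels are correct and $|\widehat\xi_{c'}-\xi_{c'}|\le Q/w_d$. After the subtraction in (3), these searches leave a total residue of at most $\sum_{i\le d}w_iQ/w_d\le2Q$.
- A search at a stage $i<j$ contributes at most $2w_i$ in magnitude, whether or not its own decoding has been correct.

If $f$ is the true label at $(c,j)$, it follows that
$$\widetilde y^{\,r}=w_j\xi_cf^r+\varepsilon_r,\qquad|\varepsilon_r|\le Q+2Q+4w_{j-1}\le5w_{j-1}.$$
Since $w_j=w_{j-1}^2$, we have $\widetilde y^{\,0}\ge w_j/4$. Therefore
$$\left|\frac{\widetilde y^{\,r}}{\widetilde y^{\,0}}-f^r\right|=\frac{|\varepsilon_r-f^r\varepsilon_0|}{\widetilde y^{\,0}}\le\frac{40}{w_{j-1}}=\frac{40}{Q_{j-1}Q_j}<\frac1{2Q_j},$$
and rounding returns $f^r$. ∎

**Lemma 2.** *On every run, Search$(\mathcal U,\kappa,\gamma)$ returns at most $33\gamma\kappa$ indices, takes $O(\gamma\kappa\Lambda)$ measurements, and spends energy $O(\gamma\rho(|\mathcal U|+\kappa))$. If $|\mathcal S\cap\mathcal U|\le\kappa$, then:*

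*(a) each $i\in\mathcal S\cap\mathcal U$ is missed with probability at most $e^{-\gamma}$;*

*(b) for $\gamma=2$, more than $\kappa/2$ such indices are missed with probability at most $\exp(-\kappa/(528T))$.*

*Proof.* **Resources.** There are at most $33\gamma\kappa/T$ trials, and each returns at most $T$ indices. Let $b=N/B\le n$, and let $b^{(s)}$ be the non-random interval length at the start of epoch $s$. If epoch $s\ge1$ is run, Lemma 1 gives
$$1<b^{(s)}\le bR_s^{-13}. \tag{4}$$
A trial therefore spends energy at most $64Tb\,(\rho+\sum_{s\ge1}R_s^{-1})\le65\rho TN/B$. As $B\ge8\kappa$ and $N=O(|\mathcal U|+\kappa)$, the energy bound follows.

If $s\ge1$ and $R_s<T$, then $R_{s+1}\ge2^{R_s}$. Since $R_1\ge\log_2\log_2k$, this gives $R_3\ge T$. For $s\ge3$ we then have
$$\log_2R_s\ge(2T)^{s-3}\ge k^{(s-3)/4}.$$
By (4), epoch $s$ is run only if $R_s<n$. So a trial has $O(\Lambda)$ epochs, each with at most $30T$ measurements.

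**Success of one trial.** An index $i\in\mathcal S\cap\mathcal U$ lands in one of the $T$ initial intervals with probability $T/B$. Condition on any such position. By Lemma 1, the trial outputs $i$ unless one of the following occurs.

- Another support index lands in the initial interval of $i$. This has probability at most $\kappa(b-1)/(N-1)\le\kappa/B\le1/8$.
- For some epoch $s\ge1$, two other support indices share a dyadic interval of length $b^{(s)}$ inside the $K_s$ initial intervals of the batch of $i$. By (4) and $N\ge8$, for given $s$ this has probability at most
$$\kappa^2\,\frac{K_sb}{N-1}\cdot\frac{b^{(s)}}{N-2}\le2(\kappa/B)^2K_sR_s^{-13}\le R_s^{-12}.$$
- For some epoch $s\ge0$, a noise variable in the batch of $i$ exceeds $R_s$ in magnitude. For given $s$ this has probability at most $30R_se^{-R_s^2/2}$.

Since $R_s\ge128^{2^s}$, these probabilities sum to less than $1/4$. A trial thus outputs $i$ with probability at least $3T/(4B)\ge T/(32\kappa)$. Independence of the trials gives (a).

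For (b), the expected number of missed indices is at most $e^{-2}\kappa<\kappa/4$. There are at most $66\kappa/T$ trials, and altering one changes this number by at most $T$. Apply (2) with $u=\kappa/4$. ∎

*Proof of Theorem 1.* First let $k\ge k_0$, a sufficiently large absolute constant. Then $\log k\le L\le2k^{1/3}$, and the definitions give
$$k^{0.6}\le k_*\le\frac{ke^{-\lambda}}{L},\qquad k_*/\alpha\le G\le\frac{2k}{L},$$
$$h=O\big(L(\log k)^{-1/3}\big),\qquad D\lambda=L\big(1+O((\log k)^{-1/3})\big)\le2L.$$
In particular, $k_*/T\ge k^{0.35}$. Note also that $\mathbb P(|z|>\tau)\le\alpha$.

**Errors in the first phase.** Apply Lemma 2(b) to each call in turn. The phase ends with $|\mathcal S\cap\mathcal U|\le k_*$, except with probability at most $h\exp(-k^{0.35}/528)\le\delta/4$.

**Errors in the second phase.** Condition on such a set $\mathcal U$, and fix $i\in\mathcal S\cap\mathcal U$. A pass can miss $i$ in four ways.

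- Its group holds another support index. This has probability at most $k_*/G\le e^{-\lambda}$.
- Its group holds no other support index, but is not retained. This requires $|z|\ge\sqrt{2\lambda}$, which has probability at most $e^{-\lambda}$.
- More than $3\alpha G$ groups are retained. At most $k_*\le\alpha G$ groups meet the support, so more than $2\alpha G$ of the $G$ noise variables must exceed $\tau$ in magnitude. By (2), this has probability at most $e^{-2\alpha^2G}\le e^{-\lambda}$.
- Search is run on a set containing $i$ and misses it. By Lemma 2(a), this has probability at most $e^{-\lambda}$.

The total is at most $4e^{-\lambda}\le e^{-(\lambda-2)}$. The passes are independent, so all of them miss $i$ with probability at most $\delta/(4k)$. Hence $\mathcal S\subseteq\mathcal L_1\cup\mathcal L_2$, except with further probability $\delta/4$.

**Errors in the third phase.** By Lemma 2, on every run,
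$$|\mathcal L_1|\le132k,\qquad|\mathcal L_2|\le33D\lambda k_*\le66ke^{-\lambda}\le\alpha k.$$
The phase therefore takes at most $266k$ measurements. A wrong decision requires $|z|\ge\theta$ in one of them, which has probability at most $266e^{-7}\delta<\delta/4$.

An index is undecided only if its noise exceeds $\tau$ in magnitude. The number of undecided indices is thus stochastically dominated by a Binomial$(n,\alpha)$ variable. By (2), it exceeds $2\alpha n$ with probability at most $e^{-2\alpha^2n}\le\delta/4$. The four error terms sum to at most $\delta$.

**Measurements.** The three phases take $O(k\Lambda)$, $DG+O(D\lambda k_*\Lambda)$ and $O(k)$ measurements. Since $DG\le2k$ and $D\lambda k_*\le k$, the total is $O(k\Lambda)$.

**Energy.** Whenever Search is run in the second phase, $|\mathcal V|\le3\alpha G\lceil n/G\rceil\le6\alpha n$. Also $k_*\le\alpha n$. The three phases therefore spend at most
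$$O(h\rho n),\qquad D(\sqrt{2\lambda}+\tau)^2|\mathcal U|+O(L\rho\alpha n),\qquad(\theta+\tau)^2|\mathcal L_1|+O(L\alpha n),$$
respectively. Both $D(\sqrt{2\lambda}+\tau)^2$ and $(\theta+\tau)^2$ equal $2L(1+O(\tau(\log k)^{-1/3}))$. Moreover $|\mathcal U|+|\mathcal L_1|=n$ and $\rho=O((\log\log k)^{12})$. The total energy is at most
$$nL\left(2+O\left(\frac{(\log\log k)^{12}}{(\log k)^{1/3}}\right)\right)\le nL\left(2+\frac{C}{(\log k)^{1/4}}\right)\le M.$$
Neither resource bound assumes that any phase succeeds.

**Bounded $k$.** If $k<k_0$, then $\delta\ge\exp(-k_0^{1/3})$. When $n\ge2k_0$, PASS is defined by running the above with $k_0$ in place of $k$. When $n<2k_0$, it measures each coordinate at a large constant gain and thresholds $|y|$ at half that gain. In both cases a constant SNR and $O(\Lambda)$ measurements suffice, and enlarging $C$ completes the proof. ∎

## Appendix B

*Proof of Theorem 2.* Write $\mathbb P_{\mathcal S}$ for the law of the run when $\mathbf x$ is the indicator of $\mathcal S$. Fix $\mathcal S$ of size $k-1$ and let $\mathcal G=\{\widehat{\mathcal S}=\mathcal S\}$, so that $\mathbb P_{\mathcal S}(\mathcal G)\ge1/2$. Under $\mathbb P_{\mathcal S}$, put $E_i=\sum_ta_{t,i}^2$ and $Z_i=\sum_ta_{t,i}z_t$. Then $\mathbb EZ_i^2=\mathbb EE_i$, and
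$$\frac{d\mathbb P_{\mathcal S\triangle\{i\}}}{d\mathbb P_{\mathcal S}}=\exp(\pm Z_i-E_i/2).$$

Let $I$ be uniform on $[n]$ and independent of the run. Since $\sum_iE_i\le M$ on every run, $\mathbb E[E_I\mid\mathcal G]\le\mathrm{SNR}$. By Cauchy–Schwarz, $\mathbb E[\,|Z_I|\mid\mathcal G]\le\sqrt{2\,\mathrm{SNR}}$. Jensen's inequality, applied conditionally on $\mathcal G$, gives
$$\frac1n\sum_{i=1}^n\mathbb P_{\mathcal S\triangle\{i\}}(\widehat{\mathcal S}=\mathcal S)\ge\frac12\exp\left(-\sqrt{2\,\mathrm{SNR}}-\frac{\mathrm{SNR}}2\right). \tag{5}$$

Now draw $\mathcal S$ uniformly among sets of size $k-1$, and condition on $\mathcal S'=\mathcal S\triangle\{I\}$. If $|\mathcal S'|=k$, then $I$ is uniform on $\mathcal S'$. If $|\mathcal S'|=k-2$, it is uniform on the complement of $\mathcal S'$. In either case $I$ has at least $k$ equally likely values.

The corresponding events $\{\widehat{\mathcal S}=\mathcal S'\triangle\{i\}\}$ are disjoint, and each is an error under $\mathbb P_{\mathcal S'}$. The left side of (5) therefore averages to at most $\delta/k$. Rearranging gives $(\sqrt{\mathrm{SNR}}+\sqrt2)^2\ge2\log(k/(2\delta))$. ∎

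## Appendix C

*Proof of Theorem 3.* Both parts give the amplitudes a Gaussian prior. Each sensing vector is determined by the past and the internal randomness. Hence, given the locations, the posterior of the amplitudes is the same as if the realized sensing vectors had been fixed in advance.

**The bound $m\ge k/6$.** Let $x_j=\sigma\xi_j$ for $j\le k$, with $\xi_j$ independent standard Gaussians, and let the other entries be zero. Write $\mathbf y=V\boldsymbol\xi+\mathbf z$. The posterior covariance $(I+V^{\mathsf T}V)^{-1}$ has all its eigenvalues in $(0,1]$, and at least $k-m$ of them equal 1. So for some $j$, the posterior variance $v_j\le1$ and posterior mean $\bar\xi_j$ satisfy
$$\mathbb E\bar\xi_j^{\,2}=\mathbb E(1-v_j)\le m/k.$$

Let $\mathbb P$ be the law of the run under this prior, and $\mathbb P_0$ its law when $\xi_j$ is set to zero. By Bayes' rule, $d\mathbb P_0/d\mathbb P$ is the ratio of the posterior to the prior density of $\xi_j$ at zero:
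$$\frac{d\mathbb P_0}{d\mathbb P}=v_j^{-1/2}\exp\left(-\frac{\bar\xi_j^{\,2}}{2v_j}\right).$$
This is at least $1-\bar\xi_j^{\,2}$ when $v_j\ge1/2$, and $\mathbb P(v_j<1/2)\le2m/k$. Hence
$$\mathbb P_0(j\in\widehat{\mathcal S})\ge\mathbb P(j\in\widehat{\mathcal S})-3m/k.$$
Under either prior, some non-zero entry has magnitude below one with probability at most $k/\sigma$. Reliability then gives $1/4+k/\sigma\ge3/4-k/\sigma-3m/k$. Letting $\sigma\to\infty$ yields $m\ge k/6$.

**Setup for the second bound.** In view of the first bound, we may assume that $n$ is large, $\log^2k\le\log\log n$, and $m\le k\log\log n$. Let $2^p\in[k,2k)$. Append zero sensing vectors until $2^p$ divides $m$; this multiplies $m$ by at most 13. Both $k$ and $m$ are then $(\log n)^{o(1)}$.

Take $k$ disjoint blocks of $b=\lfloor n/k\rfloor$ indices. Draw $u_j$ uniformly from block $j$ and set $x_{u_j}=10k\xi_j$, with $\xi_j$ standard Gaussian and all draws independent. All $k$ magnitudes are at least one with probability at least $0.9$. We can therefore fix the internal randomness so that $\mathbb P(\widehat{\mathcal S}=\mathcal S)\ge2/3$.

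Now $\mathbf y=V\boldsymbol\xi+\mathbf z$ with $V_{t,j}=10k\,a_{t,u_j}$. With $\mathbf e_j$ the $j$th unit vector of $\mathbb R^k$, let
$$\mathbf c_j(t)=(\mathbf e_j,V_{1,j},\dots,V_{t,j})\in\mathbb R^{k+t}.$$
Let $\Delta_j(t)$ be the distance from $\mathbf c_j(t)$ to the span of the vectors $\mathbf c_l(t)$, $l\ne j$. It is at least one and is non-decreasing in $t$. Define
$$\ell_j(t)=\sqrt{\log n}+\sum_{r=1}^t\log\Delta_j(r).$$
We first show that, with positive probability,
$$|V_{t+1,j}|\le e^{\ell_j(t)}\quad\text{and}\quad\ell_j(m)\ge\tfrac12\log b\qquad\text{for all }j\le k,\ 0\le t<m. \tag{6}$$
We then show that any matrix satisfying (6) has many rows.

**Proof of (6).** Fix $j$ and condition on all $u_l$ with $l\ne j$. Let $V_j$ be column $j$ of $V$, and let $V_{-j}$ consist of the other columns. Let $F$ be the lower triangular Cholesky factor of $I+V_{-j}V_{-j}^{\mathsf T}$. Its first $t$ rows are determined by $y_1,\dots,y_{t-1}$. Put
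$$\boldsymbol\eta=F^{-1}\mathbf y,\qquad\boldsymbol\beta=F^{-1}V_j,\qquad\boldsymbol\zeta=\boldsymbol\eta-\xi_j\boldsymbol\beta.$$
The first $t$ entries of $\boldsymbol\eta$ and of $\mathbf y$ determine each other. Given $(u_j,\xi_j)$, the $\zeta_t$ are the standardized prediction errors of the sequence $y_t-\xi_jV_{t,j}$. By the opening remark, they are independent standard Gaussians.

For any matrix $H$ and vector $\mathbf v$,
$$\min_{\boldsymbol\nu}\left(\|\boldsymbol\nu\|^2+\|\mathbf v-H\boldsymbol\nu\|^2\right)=\mathbf v^{\mathsf T}(I+HH^{\mathsf T})^{-1}\mathbf v .$$
Applied to the first $t$ rows of $V_{-j}$ and $V_j$, this gives $\Delta_j(t)^2=1+\sum_{r\le t}\beta_r^2$. In particular, $|\beta_t|\le\Delta_j(t)$.

Given $(u_j,\xi_j)$ and the past, $\eta_t$ is Gaussian with unit variance. So the density of $(\eta_1,\dots,\eta_t)$ given $u_j$ is at most one. Let $g_t$ be this density averaged over $u_j$ and evaluated at the observed values, with $g_0=1$. Every value of $u_j$ then has posterior probability at most $1/(bg_t)$ at time $t$. Consequently
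$$\mathbb E[g_tV_{t+1,j}^2]\le\frac{100k^2M}{b}\le\Gamma:=200k^3e^{\sqrt{\log n}},\qquad\mathbb E\big[g_m\mathbf 1\{\widehat{\mathcal S}=\mathcal S\}\big]\le\frac1b .$$
Also, $q_t=\prod_{r\le t}\frac12(1+|\eta_r|)^{-2}$ is a probability density, so $\mathbb E[q_t/g_t]\le1$.

Put $W=\log n$. By Markov's inequality and a union bound, the following hold for all $j$ and $t$, outside an event of probability $O(km/W)=o(1)$:
$$g_tV_{t+1,j}^2\le W\Gamma,\qquad g_m\mathbf 1\{\widehat{\mathcal S}=\mathcal S\}\le W/b,\qquad q_t\le Wg_t,\qquad|\xi_j|,|\zeta_t|\le W.$$
They imply $1+|\eta_r|\le3W\Delta_j(r)$, and hence
$$\frac{W\Gamma}{g_t}\le\Gamma W^2(18W^2)^m\prod_{r\le t}\Delta_j(r)^2\le e^{2\ell_j(t)}.$$
The last inequality holds for large $n$ because $k$ and $m$ are $(\log n)^{o(1)}$. This gives the first part of (6). Since $\Gamma\ge1$, it also gives the second part when $\widehat{\mathcal S}=\mathcal S$. So (6) holds with probability at least $2/3-o(1)$.

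**Few searches advance quickly.** Fix a realization satisfying (6). For $s<m$,
$$\|\mathbf c_j(s)\|\le\|\mathbf c_j(s+1)\|\le\sqrt{m+1}\,e^{\ell_j(s)},\qquad k\sqrt{m+1}\le e^{\ell_j(s)}. \tag{7}$$
Call $j$ *slow* on the window $(s,t]$ if $\log\Delta_j(t)\le2\ell_j(s)$, and *fast* otherwise. If $j$ is slow, then
$$\ell_j(t)\le\big(1+2(t-s)\big)\,\ell_j(s). \tag{8}$$
By (7), every $j$ is slow on every window of length one.

At most $t-s$ values of $j$ are fast on $(s,t]$. Otherwise there is a non-zero $\boldsymbol\nu$, supported on the fast values, with $\sum_l\nu_lV_{r,l}=0$ for all $s<r\le t$. Choose $j$ to maximize $|\nu_j|e^{\ell_j(s)}$. By (7),
$$\Delta_j(t)\le\frac{\|\sum_l\nu_l\mathbf c_l(t)\|}{|\nu_j|}=\frac{\|\sum_l\nu_l\mathbf c_l(s)\|}{|\nu_j|}\le k\sqrt{m+1}\,e^{\ell_j(s)}\le e^{2\ell_j(s)}.$$
This contradicts the fact that $j$ is fast.

**Counting.** For each $j$, cut $(0,m]$ into windows of length $2^p$, and keep halving any window on which $j$ is fast. The result is a partition into windows on which $j$ is slow.

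Summed over $j$, these partitions contain at most $km/2^p\le m$ windows of length $2^p$. For $i<p$, there are $m/2^{i+1}$ dyadic windows of length $2^{i+1}$, and each is halved for at most $2^{i+1}$ values of $j$. So the partitions contain at most $2m$ windows of length $2^i$. Taking logarithms in (8) and summing,
$$\sum_{j=1}^k\log\frac{\ell_j(m)}{\ell_j(0)}\le2m\sum_{i=0}^p\log(1+2^{i+1})=O(m\log^2k).$$
By (6), each term on the left is at least $\frac13\log\log n$ for large $n$. Hence $m=\Omega(k\log\log n/\log^2k)$. Together with $m\ge k/6$, this proves the theorem. ∎
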